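\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\bbc{{\mathbb C}}
\def\bbf{{\mathbb F}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\calb{{\mathcal B}}
\def\cald{{\mathcal D}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\ft{{\mathfrak t}}
\def\gn{{\mathfrak n}}
\def\Con{\mathfrak{Con}(M,\cald)}
\def\Ham{\mathfrak{Ham}(\calb,\omega)}

\begin{document}

\title{Infinitely Many Maximal Tori in Contactomorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that the contactomorphism group of a closed contact manifold has infinitely many conjugacy classes of maximal tori as soon as it contains a $3$-torus that does not act freely, and in dimension five as soon as it contains a $2$-torus. So the lower bound obtained by lifting Hamiltonian tori can be replaced by the exact value $\aleph_0$ for the Boothby-Wang manifold over any symplectic orbifold with a Hamiltonian $2$-torus action, and over many with only a circle action. Every toric contact manifold of Reeb type of dimension $2n+1\geq 5$, the standard sphere included, has infinitely many conjugacy classes of maximal tori of each dimension $1,\ldots,n-1$.
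\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to determine the number $\gn(\cald)$ of conjugacy classes of maximal tori in the contactomorphism group $\Con$ of a closed contact manifold with some symmetry. The known lower bounds for contact structures of K-contact type come from symplectic geometry. Lerman \cite{Ler02b} showed that a maximal Hamiltonian torus of an integral symplectic manifold lifts to a maximal torus of contactomorphisms of its Boothby-Wang bundle, and in \cite{Ler03} he obtained arbitrarily large finite lower bounds on $S^2\times S^3$. Boyer \cite{Boy13} extended the lifting to bundles over symplectic orbifolds $(\calb,\omega)$. His Theorems 6.4 and 6.6 bound $\gn(\cald)$ from below by the number of conjugacy classes of maximal tori in the Hamiltonian group $\Ham$.

On the symplectic side there are strong finiteness theorems. Up to symplectomorphism, a closed symplectic manifold has finitely many toric actions \cite{KKP07,McD11}, and in dimension four it has finitely many maximal Hamiltonian tori \cite{Pin08}. The standard examples with $\gn(\cald)$ infinite are Lerman's overtwisted contact structures on $S^3$ and on lens spaces \cite{Ler01}.

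I show that from dimension five on an infinite count is the rule. The main result, Theorem \ref{main}, is that {\it if $\Con$ contains a torus of dimension $k\geq 3$ which does not act freely, then it has infinitely many conjugacy classes of maximal tori of dimension at least $k-2$}. The count is never more than $\aleph_0$, so this determines $\gn(\cald)$. In Boyer's setting (Theorem \ref{bw}) one gets {\it $\gn(\cald)=\aleph_0$ whenever $\Ham$ contains a $2$-torus}. A Hamiltonian circle suffices if $\dim\calb=4$, and it suffices in higher dimension except possibly when all local extrema of its Hamiltonian have dimension at least four and all other fixed points are isolated. That case I do not settle in general. For toric manifolds the dimension of the tori can be prescribed (Theorem \ref{toric}): {\it a toric contact manifold of Reeb type of dimension $2n+1\geq5$ has infinitely many conjugacy classes of maximal tori of each dimension $r$ with $1\leq r\leq n-1$}. These tori are not of Reeb type, so they are not lifted from any Boothby-Wang quotient.

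The method is to change a torus action by an equivariant surgery whose trace becomes trivial when the action is forgotten. Its smooth prototype is due to Montgomery and Samelson \cite{MS61}, who obtained non-linear actions on spheres from products of contractible manifolds with discs. Triviality of the trace comes from the flexible h-cobordism theorem of Cieliebak and Eliashberg \cite{CE12}, which rests on Murphy's work \cite{Mur12} and was applied to symplectizations by Courte \cite{Cou14}. Two earlier constructions are close in spirit. Karshon and Ziltener \cite{KZ18} give non-linear Hamiltonian actions on symplectic vector spaces. In \cite{DGK12,AY15} one finds different open books with trivial monodromy on a single contact $5$-manifold, and each such open book carries a circle action. The point here is that the surgery can be done near one orbit of an arbitrary contact manifold, and that the resulting tori cannot be conjugated into finitely many maximal ones.

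Section \ref{basic} reviews the background, and Section \ref{count} introduces the invariant that separates conjugacy classes. The surgery is described in Section \ref{surgery}. Section \ref{mainsect} contains the main theorem and its application to Boothby-Wang manifolds, and Section \ref{toricsect} treats the toric case. Section \ref{exsect} gives examples and lists what remains open.

\section{Basic Structures}\label{basic}

Throughout, $(M,\cald)$ is a closed connected co-oriented contact manifold of dimension $2n+1\geq 5$.

\subsection{Tori of Contactomorphisms}\label{tori}
A torus in $\Con$ is the image of a smooth effective torus action preserving $\cald$. It has dimension at most $n+1$, so it lies in a maximal torus. As in \cite{Boy13}, $\gn(\cald,r)$ is the number of conjugacy classes of maximal tori of dimension $r$, and a torus is of {\it Reeb type} if its Lie algebra contains a Reeb vector field.

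A torus $T$ preserves some contact form $\eta$, and has a moment map $\mu:M\to\ft^*$ given by $\langle\mu,A\rangle=\eta(A)$. I use the following standard facts, cf. \cite{Ler02a}. The components of the fixed sets $M^K$ of subgroups $K\subset T$ are contact submanifolds, and only finitely many submanifolds arise in this way. Let $N$ be one of them, and let $\fg$ be the Lie algebra of the subgroup of $T$ that acts trivially on $N$. The points of $N$ whose stabilizer is exactly this subgroup form a connected dense open subset $N^\circ$. Since the moment map of a free action on a symplectic manifold, here the symplectization of $N^\circ$, is a submersion and the orbits are isotropic,
\begin{equation}\label{cone}
\Omega(N):=\bbr^+\mu(N^\circ)\ \text{ is open in }\fg^\perp,\qquad \dim N\geq 2\dim(\ft/\fg)-1.
\end{equation}
Here $\fg^\perp\subset\ft^*$ is the annihilator. Finally, if some stabilizer has dimension $d>0$, then some stabilizer has dimension $d-1$. To see this, move along a weight line on which the identity component acts non-trivially.

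\subsection{Isotropic Orbits}\label{isotropic}
For a torus $H\subset\Con$ let $Z(H)$ be the zero set of its moment map. This is the union of the orbits tangent to $\cald$, so it does not depend on $\eta$. It is empty if $H$ is of Reeb type.

By the equivariant version of the isotropic neighborhood theorem, a neighborhood of a closed invariant isotropic submanifold is determined up to equivariant contactomorphism by its symplectic normal bundle together with the action; see \cite{LW01} and \cite[Section 3]{Ler02a}. Let $x\in Z(H)$. I write $K$ for the stabilizer of $x$, $Q=H/K$ for its orbit, and $E$ for the fibre at $x$ of the symplectic normal bundle of the orbit. This is a unitary representation of $K$, called the {\it slice}, and it splits as
$$E=E^K\oplus E',\qquad \dim Q+\dim_\bbc E=n.$$
Extend the weights of $E$ to characters of $H$, using the trivial character on $E^K$. Then a neighborhood of the orbit is equivariantly contactomorphic to a neighborhood of $Q$ in
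\begin{equation}\label{model}
(\bbr\times T^*Q\times E,\ \ker(dz+\lambda_Q+\lambda_E)),
\end{equation}
where $\lambda_Q=p\,dq$ and $\lambda_E$ is the radial Liouville form. In particular, $K$ acts faithfully on $E$.

In this model $Z(H)\cap M^K$ is $\bbr\times Q\times E^K$. So the component of $\{y\in Z(H): H_y=K\}/H$ containing the image of $x$ is a contact manifold, possibly non-compact, which I call the {\it stratum} of $x$. If $N$ is the component of $M^K$ through $x$, then $E'$ is the normal space of $N$, and the stratum has dimension
\begin{equation}\label{dimstratum}
2\dim_\bbc E^K+1=\dim N-2\dim Q.
\end{equation}

\subsection{Flexible Weinstein Cobordisms}
The reference is \cite{CE12}. A Weinstein cobordism of dimension $2n+2$ has critical points of index at most $n+1$, and is {\it subcritical} if all indices are at most $n$. It is {\it flexible} if it is a composition of elementary cobordisms in each of which the attaching spheres of the critical points of index $n+1$ form a loose Legendrian link. A connected Legendrian is {\it loose} \cite{Mur12} if it meets some open set in a pair contactomorphic to
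$$(\{|q|<R,\ |p|<R\}\times C_0,\ \{p=0\}\times\Lambda_0)\subset T^*\bbr^{n-1}\times\bbr^3$$
with $R$ sufficiently large, where $\Lambda_0$ is a standard Legendrian zigzag in a box $C_0\subset\bbr^3$. Every stabilized Legendrian knot contains a copy of $(C_0,\Lambda_0)$. I also call a Liouville domain flexible if its Liouville form is homotopic to that of a flexible Weinstein structure. By Gray's theorem such a homotopy does not change the contact boundary.

\begin{theorem}[Cieliebak-Eliashberg]\label{CE}
Let $W$ be a flexible Weinstein cobordism from $(M,\cald)$ to $(M',\cald')$ such that $M\hookrightarrow W$ is a simple homotopy equivalence. Then $(M',\cald')$ is contactomorphic to $(M,\cald)$.
\end{theorem}

\begin{proof}
$W$ is built on $M'$ with handles of index at least $n+1\geq3$, so $\pi_1(M')\cong\pi_1(W)$. By duality $W$ is an h-cobordism, and by the s-cobordism theorem it is a product. Corollary 14.2 of \cite{CE12} says that a flexible Weinstein structure on a product cobordism of dimension greater than four is homotopic to one without critical points. The Liouville flow of the latter and Gray's theorem give the contactomorphism.
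\end{proof}

\section{Counting Conjugacy Classes}\label{count}

\begin{proposition}\label{countable}
$\gn(\cald)\leq\aleph_0$.
\end{proposition}

\begin{proof}
Nearby smooth actions of a compact group on $M$ are conjugate \cite{Pal61}, and the space of actions is separable. So there are countably many torus actions up to diffeomorphism. For each of them the invariant contact forms are an open subset of a separable Fr\'echet space. This subset has countably many path components, and by the equivariant Gray theorem each component gives one equivariant contactomorphism type.
\end{proof}

A single torus can contain infinitely many non-conjugate subtori. So a lower bound for $\gn(\cald)$ requires an invariant that is bounded on the subtori of any given torus.

\begin{definition}
For a torus $H\subset\Con$ let $\rho(H)$ be the supremum of the minimal number of generators of the fundamental group, taken over all components of all the sets $Z(H)\cap M^K$ with $K\subset H$. Put $\rho(H)=0$ if $Z(H)$ is empty.
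\end{definition}

Clearly $\rho(H)$ depends only on the conjugacy class of $H$.

\begin{proposition}\label{bounded}
For every torus $T\subset\Con$ the function $\rho$ is bounded on the set of subtori of $T$.
\end{proposition}

\begin{proof}
Give $M$ a real analytic structure for which the action of $T$ is analytic \cite{Ill95}. Approximate an invariant contact form by an analytic form and average it over $T$. By the equivariant Gray theorem we may therefore assume that $\eta$ and $\mu$ are analytic. For each of the finitely many fixed sets $M^K$ and each Grassmannian ${\rm Gr}$ of subspaces of $\ft$, the set
$$\{(x,\fh)\in M^K\times{\rm Gr}\ :\ \mu(x)|_\fh=0\}$$
is compact and real analytic. By the triangulation theorem and Hardt's triviality theorem for compact subanalytic sets (see \cite{vdD98}, Chapters 8 and 9, and \cite{DM96}), the fibres of its projection to ${\rm Gr}$ are finite polyhedra of finitely many homeomorphism types. The sets $Z(H)\cap M^K$ are among these fibres.
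\end{proof}

Since every torus lies in a maximal one, the two propositions give

\begin{corollary}\label{infinite}
Suppose that $\Con$ contains tori $H_j$ of dimension $r$ with $\rho(H_j)\to\infty$. Then it has exactly $\aleph_0$ conjugacy classes of maximal tori of dimension at least $r$. If the $H_j$ are maximal, then $\gn(\cald,r)=\aleph_0$.
\end{corollary}

\section{Equivariant Surgery}\label{surgery}

\subsection{Round Handles}
Let $Q$ be a quotient of the torus $H$, possibly a point, and let $E_0$ be a unitary representation of $H$. On $T^*Q\times E_0\times\bbr^{2k}$, with coordinates $(q,p,v,x,y)$, consider the invariant data
$$\lambda=\lambda_Q+\lambda_{E_0}-\sum_{i=1}^k(2y_i\,dx_i+x_i\,dy_i),\qquad \phi=|p|^2+|v|^2+|y|^2-|x|^2.$$
The Liouville field $p\partial_p+\frac12v\partial_v+2y\partial_y-x\partial_x$ is gradient-like for $\phi$ and transverse to the hypersurface $|x|=1$. This hypersurface contains $Q\times S^{k-1}$ as an isotropic submanifold whose symplectic normal bundle is the product with $E_0$.

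Suppose that a closed contact $H$-manifold $M_0$ contains an invariant isotropic copy of $Q\times S^{k-1}$ with this normal bundle. Weinstein's construction \cite{Wei91} then attaches a thin invariant neighborhood of $Q\times D^k$ to $M_0\times[0,1]$. The result is a Liouville cobordism with an action of $H$ preserving the Liouville form. I call this attaching a {\it round $k$-handle}. For $k=1$ it is an equivariant case of Avdek's Liouville connect sum \cite{Avd21}.

Fix a Morse function $u$ on $Q$ with a single local maximum, and put $F=-\epsilon\langle p,\nabla u\rangle$ for small $\epsilon>0$. Then
\begin{equation}\label{cotangent}
(\lambda_Q+dF,\ |p|^2+\epsilon u)
\end{equation}
is the usual Weinstein structure on $T^*Q$ \cite[Example 11.12]{CE12}. Its critical points and stable manifolds are those of $\nabla u$ in the zero section.

\begin{lemma}\label{round}
If $E_0\neq0$, a round handle becomes a subcritical Weinstein cobordism after a non-equivariant perturbation in its interior.
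\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function supported in the handle and equal to $1$ near the critical manifold $Q$. Use $\lambda+d(\chi F)$ and $\phi+\epsilon\chi u$. Near $Q$ this is the product of (\ref{cotangent}) with an ordinary Weinstein handle. Elsewhere the Liouville field stays gradient-like when $\epsilon$ is small. The indices are at most $\dim Q+k$, whereas half the dimension is $\dim Q+k+\dim_\bbc E_0$.
\end{proof}

\subsection{Plugs}
Let $H\subset\Con$ be a torus and $x\in Z(H)$, with $K$, $Q$ and $E=E^K\oplus E'$ as in Section \ref{isotropic}. Assume that $E^K\neq0$.

\begin{definition}\label{plug}
A {\bf plug} for $x$ is a Liouville domain $P$ of dimension $2n+2$, with an action of $H$ preserving the Liouville form, such that
\begin{enumerate}
\item there is an equivariant map $P\to Q$ which is a homotopy equivalence;
\item the subset $Z(H)\cap(\partial P)^K$ of $\partial P$ is equivariantly diffeomorphic to $Q\times\Sigma$, where $\Sigma$ is a closed connected manifold with $\pi_1(\Sigma)\neq1$, and the slice at its points is isomorphic to $E$;
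\item $P$ is flexible when the action is forgotten.
\end{enumerate}
\end{definition}

\begin{proposition}\label{sum}
Suppose that $x$ has a plug. Then $M$ can be modified in an arbitrarily small neighborhood of the orbit of $x$ to give a contact $H$-manifold $M'$ such that
\begin{enumerate}
\item $M'$ is contactomorphic to $M$;
\item the stabilizers of all new points are contained in $K$;
\item $Z(H)\cap (M')^K$ arises from $Z(H)\cap M^K$ by replacing $Q\times\text{\rm(ball)}$ by $Q\times(\Sigma\setminus\text{\rm ball})$. In particular, the stratum $Y$ of $x$ is replaced by $Y\#\Sigma$.
\end{enumerate}
Doing this at $j$ different orbits of the stratum near $x$ gives a torus $H_j\subset\Con$ with $\dim H_j=\dim H$ and $\rho(H_j)\geq j$.
\end{proposition}

\begin{proof}
Attach a round $1$-handle with $E_0=E$ to $(M\times[0,1])\sqcup P$, along the orbit of $x$ and one orbit in $Q\times\Sigma$. Let $W$ be the resulting cobordism and $M'$ its positive boundary. By Lemma \ref{round} and condition (3), $W$ is flexible. It has the simple homotopy type of $M\cup_QP$ relative to $M$. By condition (1) the inclusion $Q\hookrightarrow P$ is a homotopy equivalence, and it is simple because the Whitehead group of a free Abelian group vanishes \cite{Mil66}. So $M\hookrightarrow W$ is a simple homotopy equivalence, and Theorem \ref{CE} gives (1).

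Both $P$ and the handle map equivariantly to $H/K$, which gives (2). In the handle the $K$-fixed zeros of the moment map form the product of $Q$ with an ordinary $1$-handle in $E^K\times\bbr^2$, which gives (3).

After $j$ modifications, transport the action to $M$ by a contactomorphism and call the resulting torus $H_j$. One component of $Z(H_j)\cap M^K$ contains $j$ disjoint copies of $Q\times(\Sigma\setminus{\rm ball})$. Projecting these to the second factor and collapsing the rest maps the component to a wedge of $j$ copies of $\Sigma$. Since $\dim\Sigma\geq3$, this map is onto on fundamental groups. By Grushko's theorem $\rho(H_j)\geq j$.
\end{proof}

\subsection{Strata of Dimension Three}
Take Mazur's knot in $S^1\times S^2$ \cite{Maz61}. It generates the fundamental group, and its complement is not a solid torus. Choose a stabilized Legendrian representative $\Lambda$ for the standard contact structure on $\partial(S^1\times D^3)$, and attach a Weinstein $2$-handle along $\Lambda$. The result is a contractible Weinstein domain $S$ of dimension four, whose boundary $\Sigma_0$ is a homology sphere.

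If $\Sigma_0$ were $S^3$, the belt circle of the handle would be a knot with a surgery to $S^1\times S^2$. By Gabai's theorem \cite{Gab87} it would be the unknot, and the complement of $\Lambda$ would be a solid torus. So $\Sigma_0\neq S^3$, and $\pi_1(\Sigma_0)\neq1$ by Perelman's solution of the Poincar\'e conjecture.

The next lemma is a variant of known statements about products with loose or stabilized Legendrians \cite{MS18,CMP19}. Products are formed from completions and then cut off at a large sublevel set.

\begin{lemma}\label{flexprod}
If $Q$ is a torus of positive dimension, then $T^*Q\times S$ is flexible.
\end{lemma}

\begin{proof}
Use the product of (\ref{cotangent}) with the Weinstein structure of $S$. Let $q_0$ be the maximum of $u$ and $s_0\in S$ the critical point of index two. Then $(q_0,s_0)$ is the only critical point whose index is half the dimension, and it has the highest critical value. Let $L$ be a regular level separating it from all other critical points. We must show that its attaching sphere is loose in $L$.

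Let $(Y,\alpha)$ be the level $S^1\times S^2$ of $S$ that contains $\Lambda$, and let $D\subset Q$ be an open disc in the stable manifold of $q_0$. The hypersurface $T^*D\times Y$ is transverse to the Liouville flow and meets each trajectory at most once. A trajectory through it comes from a critical point below $L$, and either tends to $(q_0,s_0)$ or escapes to infinity. So it crosses $L$ exactly once. Thus the flow identifies $(T^*D\times Y,\ker(\lambda_Q+dF+\alpha))$ with an open subset of $L$, which meets the attaching sphere in $D\times\Lambda$.

Moving the second coordinate by the Reeb flow of $\alpha$ for time $F$ turns the form into $\lambda_Q+\alpha$. This fixes $D\times\Lambda$, since $F$ vanishes on the zero section. Now $(Y,\Lambda)$ contains a zigzag $(C_0,\Lambda_0)$, on which $\alpha$ is a positive function times the standard form. Dividing $p$ by that function identifies $(T^*D\times C_0,D\times\Lambda_0)$ with the standard product. As $p$ is unbounded, a rescaling $(q,p)\mapsto(cq,p/c)$ exhibits a chart with $R$ as large as we like.
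\end{proof}

\begin{proposition}\label{plug3}
If the stratum of $x$ has dimension three, then $x$ has a plug with $\Sigma=\Sigma_0$.
\end{proposition}

\begin{proof}
Take $P=T^*Q\times S\times E'$, with $H$ acting trivially on $S$. Its $K$-fixed set is $T^*Q\times S$, on which the moment map is $p$. So conditions (1) and (2) hold. If $E'\neq0$, then $P$ is subcritical. If $E'=0$, then $\dim Q=n-1>0$ and Lemma \ref{flexprod} applies.
\end{proof}

\subsection{Strata of Higher Dimension}
A contractible Weinstein domain of dimension at least six has simply connected boundary, so a different idea is needed. As in the converse to Smith theory \cite{Jon71}, I use a contractible space whose fixed set is only acyclic. The following variety is a Kaliman modification \cite{Kal94} of $\bbc^3$, in fact the product of $\bbc$ with a surface of tom Dieck and Petrie \cite{tDP90}.

\begin{lemma}\label{threefold}
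There are a contractible smooth affine threefold $X_0$ and a regular function $f:X_0\to\bbc$ whose general fibre is acyclic but not simply connected.
\end{lemma}

\begin{proof}
Put $a=x_1^2-x_2^3$ and $b=x_1^2+x_2^3-2x_3^5$. Both polynomials vanish at $o=(1,1,1)$, and their differentials there are independent. So $t^{-1}a(o+tw)$ and $t^{-1}b(o+tw)$ are polynomials in $(t,w)\in\bbc\times\bbc^3$. Define
$$X_0=\{t^{-1}a(o+tw)=1\},\qquad f=t^{-1}b(o+tw).$$
The map $(t,w)\mapsto o+tw$ identifies $X_0\cap\{t\neq0\}$ with $\{a\neq0\}\subset\bbc^3$, and there $t=a$ and $f=b/a$. The rest of $X_0$ is the affine plane $\{t=0,\ da_o(w)=1\}$, along which $X_0$ is smooth and $t$ is a submersion. A meridian of this plane maps to a meridian of $\{a=0\}$ at $o$. So, up to homotopy, $X_0$ is obtained from $\{a\neq0\}$ by attaching a $2$-cell along a meridian. Now $\{a\neq0\}$ has the homotopy type of the complement of the trefoil in $S^3$. Hence $X_0$ has that of $S^3$ minus a point, and is contractible.

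For $c\neq\pm1$ the surface $\{b=ca\}$ has the equation $(1-c)x_1^2+(1+c)x_2^3=2x_3^5$, so it is the cone over the Poincar\'e homology sphere. It meets $\{a=0\}$ in the curve $\{(s^{15},s^{10},s^6)\}$, which is the cone over a knot. The fibre $f^{-1}(c)$ is the union of the complement of this curve and the affine line $\{t=0,\ da_o(w)=1,\ db_o(w)=c\}$. By the same argument it is smooth and has the homotopy type of the Poincar\'e sphere minus a point.
\end{proof}

Outside a finite set $\Xi\subset\bbc$ the function $f$ is a smooth fibre bundle \cite[Corollaire 5.1]{Ver76}. Subtract a constant from $f$ so that $0\notin\Xi$. Then $V=f^{-1}(0)$ is a general fibre.

\begin{lemma}\label{contractible}
For every non-constant monomial $g$ on $\bbc^m$ the variety
$$X=\{(r,v)\in X_0\times\bbc^m\ :\ f(r)=g(v)\}$$
is smooth and contractible.
\end{lemma}

\begin{proof}
The only possible critical value of $g$ is $0$, which is a regular value of $f$. So $X$ is smooth. Let $\Delta\subset\bbc$ be the interior of a smoothly embedded closed disc with $\Xi\subset\Delta$ and $0\notin\Delta$. Since $f$ is a bundle away from $\Xi$, the set $f^{-1}(\Delta)$ is homotopy equivalent to $X_0$, hence contractible.

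Let $\pi:X\to\bbc^m$ be the projection, and cover $\bbc^m$ by $U_1=g^{-1}(\Delta)$ and $U_2=g^{-1}(\bbc\setminus\Xi)$. Over $\Delta$ the map $g$ is a trivial bundle, say with fibre $G$. So over $U_1$ the map $\pi$ is the homotopy equivalence $f^{-1}(\Delta)\times G\to\Delta\times G$. Over $U_2$ and over $U_1\cap U_2$ it is a bundle with the acyclic fibre $V$. By the Mayer-Vietoris sequence $\pi$ is an isomorphism on homology, so $X$ is acyclic.

Consider a covering space of $X$. On $\pi^{-1}(U_1)$ it is pulled back from $U_1$. In particular it is trivial on the fibres over $U_1\cap U_2$, hence on all fibres over the connected set $U_2$. So on $\pi^{-1}(U_2)$ it is pulled back from $U_2$. Since $V$ is connected, the coverings of $U_1$ and $U_2$ glue. Thus the given covering is pulled back from $\bbc^m$ and is trivial. So $X$ is simply connected, and therefore contractible.
\end{proof}

\begin{proposition}\label{plug5}
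Suppose that the stratum of $x$ has dimension at least five, and that there is a non-constant $K$-invariant monomial $g$ in weight coordinates on $E'$. Then $x$ has a plug.
\end{proposition}

\begin{proof}
Let $X\subset X_0\times E'$ be the variety of Lemma \ref{contractible}. The group $K$ acts on $X$ with fixed set $V\times\{0\}$ and normal representation $E'$. Write $H=K_0\times H_1$, where $K_0$ is the identity component of $K$, and put $\Gamma=K\cap H_1$. Then $K=K_0\times\Gamma$ and $Q=H_1/\Gamma$. With $e=\dim_\bbc E^K\geq2$, consider
$$\bigl(T^*H_1\times_\Gamma X\bigr)\times\bbc^{e-1},$$
where $H_1$ acts by translation and $K_0$ acts on $X$. Regard $T^*H_1$ as the complexification of $H_1$. The sum of $|p|^2$ and the squared Euclidean norms on $X$ and $\bbc^{e-1}$ is an invariant exhausting strictly plurisubharmonic function with finitely many critical values. Let $P$ be a large sublevel set.

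Because of the factor $\bbc^{e-1}$, a Morse perturbation makes $P$ a subcritical Weinstein domain. The projection to $Q$ is a homotopy equivalence because $X$ is contractible. The $K$-fixed set is $T^*Q\times V\times\bbc^{e-1}$, and there the moment map is $p$. So condition (2) holds with $\Sigma$ the boundary of a large sublevel set of $V\times\bbc^{e-1}$. Indeed, this is a Weinstein domain of dimension at least six, so $\Sigma$ is connected and $\pi_1(\Sigma)\cong\pi_1(V)\neq1$.
\end{proof}

Combining Propositions \ref{sum}, \ref{plug3} and \ref{plug5} with Corollary \ref{infinite} we have

\begin{theorem}\label{criterion}
Let $H\subset\Con$ be a torus and $x\in Z(H)$. Suppose that the stratum of $x$ has dimension three, or that it has dimension at least five and $E'$ carries a non-constant $K$-invariant monomial. Then $\Con$ has $\aleph_0$ conjugacy classes of maximal tori of dimension at least $\dim H$.
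\end{theorem}

Such a monomial exists if $K$ is finite and $E'\neq0$, and also if $K$ is a circle with weights of both signs.

\section{Maximal Tori and the Boothby-Wang Construction}\label{mainsect}

\subsection{Tori of Dimension at Least Three}

\begin{theorem}\label{main}
Let $(M,\cald)$ be a closed connected contact manifold, and suppose that $\Con$ contains a torus $T$ of dimension $k\geq3$ which does not act freely. Then $\Con$ has infinitely many conjugacy classes of maximal tori of dimension at least $k-2$. In particular, $\gn(\cald)=\aleph_0$.
\end{theorem}

\begin{proof}
By Section \ref{tori}, either some stabilizer has dimension one or the action is locally free. In the first case let $C$ be the identity component of such a stabilizer and $N$ the component of $M^C$ through the corresponding point. Let $\sigma\in C$ have finite order greater than the absolute values of the weights of $C$ normal to $N$. In the second case let $\sigma\neq1$ be an element with a fixed point, and $N$ a component of its fixed set.

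In both cases $\sigma$ has finite order, $N\neq M$ is a component of its fixed set, and the Lie algebra $\fg$ in (\ref{cone}) has dimension at most one. So $\dim N\geq2k-3$, and equality can hold only in the first case.

Suppose that $\dim N=2k-3$. Choose a rational $2$-plane in $\fg^\perp$ that meets $\Omega(N)$, and let $H$ be the subtorus annihilated by it. Then $\dim H=k-2$, $C\subset H$, and there is a point $x\in N^\circ\cap Z(H)$. Its stabilizer $K\subset H$ has identity component $C$ and fixes $N$. So $N$ is a component of $M^K$ and $\dim Q=k-3$. By (\ref{dimstratum}) the stratum of $x$ has dimension three, and Theorem \ref{criterion} applies.

Suppose that $\dim N\geq2k-1$. Consider the subspaces $\fh\subset\ft$ of dimension $k-2$ such that
$$\fh\cap\fg=0,\qquad \fh^\perp\cap\Omega(N)\neq\emptyset.$$
There are such subspaces in the kernel of any non-zero element of $\Omega(N)$. They form an open subset of the Grassmannian, because $\fh^\perp\cap\fg^\perp$ varies continuously as long as $\fh\cap\fg=0$.

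On the other hand, the Lie algebras of the subtori containing $\sigma$ are dense in the Grassmannian. To see this, write $\sigma=\exp(a/d)$ with $a$ in the integral lattice and $d\in\bbz^+$. If $b_1,\ldots,b_{k-2}$ are independent lattice vectors, then the span of $a+ldb_1,b_2,\ldots,b_{k-2}$ tends to their span as the integer $l$ tends to infinity, and the corresponding subtorus contains $\sigma$.

So there are a subtorus $H\ni\sigma$ of dimension $k-2$ and a point $x\in N^\circ\cap Z(H)$ whose stabilizer $K\subset H$ is finite. Since $K$ contains $\sigma$ and fixes $N$, the manifold $N$ is a component of $M^K$, and $E'\neq0$. The stratum of $x$ has dimension $\dim N-2(k-2)\geq3$, and Theorem \ref{criterion} applies again.
\end{proof}

\subsection{Tori of Dimension Two}
For a $2$-torus the strata of all subcircles may be of the wrong kind. One can then often use a global surgery.

\begin{proposition}\label{loop}
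Let $n\geq3$. Let $T\subset\Con$ be a $2$-torus whose Lie algebra is spanned by a vector field $A$ and the Reeb field $\xi$ of an invariant contact form $\eta$, and put $h=\eta(A)$. Suppose that a component $Z$ of a regular level of $h$ contains a loop $\kappa$ which is contractible in $M$ and non-zero in $H_1(Z,\bbz)$. Then $\gn(\cald)=\aleph_0$.
\end{proposition}

\begin{proof}
Choose a homomorphism $\psi$ from $H_1(Z,\bbz)$ to a finite cyclic group, say of order $d$, that is non-trivial on $\kappa$. For a prime $\ell\equiv1\bmod d$ we may regard $\psi$ as taking values in $\bbf_\ell^*$. Choose a positive integer $s$ with $\psi(\kappa)s=s+1$ in $\bbf_\ell$.

The composite $\pi_1(T)\to H_1(Z,\bbz)\to\bbf_\ell^*$ has cyclic image, so the lattice $\pi_1(T)$ has a basis $e_1,e_2$ with $e_1$ in the kernel. The primitive vectors of the form $ae_1+bde_2$ lie in the kernel, and their directions are dense (take $a$ to be a large prime). Nearby levels of $h$ are equivariantly isotopic. So after moving the level $h^{-1}(c)\supset Z$ slightly, we may assume that $A-c\xi$ generates a circle $H$ whose orbit class $\theta\in\pi_1(Z)$ satisfies $\psi(\theta)=1$. Now $Z(H)=h^{-1}(c)$, and $H$ has no fixed points because $c$ is a regular value. By (\ref{model}), $H$ acts freely on $Z$ outside a set of codimension two.

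Attach a round $1$-handle with $Q=H$ and trivial $E_0=\bbc^{n-1}$ along two free orbits in $Z$, and let $\tau$ be a loop in the new zero set that runs once over it. Choose a loop $w$ in the free part of the new zero set representing
$$\kappa\tau^s\kappa^{-1}\tau^{-s-1}.$$
After a homotopy, $w$ projects to an embedded isotropic circle in the quotient contact manifold, and the symplectic normal bundle of a circle is trivial. So $H\cdot w$ is an invariant isotropic torus with equivariantly trivial normal bundle. Attach along it a round $2$-handle with $E_0=\bbc^{n-2}\neq0$, in such a way that $\{1\}\times\partial D^2$ goes to $w$. By Lemma \ref{round} the resulting cobordism $W$ is subcritical.

Relative to $M$, the simple homotopy type of $W$ is $M\cup(H\times D^1)\cup(H\times D^2)$, where the last attaching map is the equivariant extension of $w$. Since $\kappa$ is contractible in $M$, the loop $w$ is homotopic in $M\cup(H\times D^1)$ to one that runs once over $\{1\}\times D^1$ and otherwise lies in $M$. Extend this homotopy equivariantly. The complex then collapses to $M$. So by Theorem \ref{CE} the positive boundary of $W$ is contactomorphic to $M$.

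Attach $j$ such pairs of handles, with loops $\tau_1,\ldots,\tau_j$, and call the resulting circle $H_j\subset\Con$. In the zero set of the moment map, $Z$ is joined to a component $Z_j$ of $Z(H_j)$ by a cobordism of dimension $2n+1\geq7$ with ordinary handles of index at most three. Hence
$$\pi_1(Z_j)\cong\langle\pi_1(Z),\tau_1,\ldots,\tau_j\ |\ [\tau_i,\theta]=1,\ \kappa\tau_i^s\kappa^{-1}=\tau_i^{s+1}\rangle.$$
Map this group to $\bbf_\ell^j\rtimes\bbf_\ell^*$, using $\psi$ on $\pi_1(Z)$ and sending $\tau_i$ to the $i$th basis vector. The relations hold by the choice of $H$ and $s$. The image contains $\bbf_\ell^j$ with index less than $\ell$, so by Schreier's formula it needs at least $j/\ell$ generators. Thus $\rho(H_j)\to\infty$, and Corollary \ref{infinite} applies.
\end{proof}

\subsection{Symplectic Orbifolds}
We can now evaluate $\gn(\cald)$ in the setting of \cite[Theorem 6.6]{Boy13}.

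\begin{theorem}\label{bw}
Let $(\calb,\omega)$ be a compact connected symplectic orbifold of dimension $2n\geq4$ with an integral orbifold class, and suppose that the total space $(M,\cald)$ of its Boothby-Wang orbibundle is smooth. If $\Ham$ contains a $2$-torus, then $\gn(\cald)=\aleph_0$. The same is true if $\Ham$ contains a circle, with Hamiltonian $h$, and one of the following holds:
\begin{enumerate}
\item $\dim\calb=4$;
\item some fixed component has dimension two, or has positive dimension and is not a local extremum of $h$;
\item some isolated fixed point is a local extremum of $h$;
\item $\calb=\calb_0\times S^2$, and the circle rotates the second factor.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta$ be the connection form and $\xi$ its Reeb field. By \cite[Proposition 6.3]{Boy13} a Hamiltonian torus of dimension $d$ lifts to a torus $T$ of dimension $d+1$ which preserves $\eta$ and has $\xi$ in its Lie algebra. The fibre over a fixed point is a one dimensional orbit of $T$. So for $d=2$ Theorem \ref{main} applies.

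Now let $d=1$, and let $A\in\ft$ be the lift with $\eta(A)=h$, where $h$ also denotes the pullback to $M$. The critical points of $h$ at level $c$ are the zeros of $A-c\xi$. If there are any, this vector field generates a circle $C_c$, the identity component of their stabilizers.

(1) Choose a non-zero rational element of $\Omega(M)$, and let $H$ be the circle it annihilates. Then $Z(H)$ contains a free orbit, whose stratum has dimension three. Apply Theorem \ref{criterion}.

(2) Let $c$ be the level of the component, and take $H=C_c$. The preimage of the component is a stratum with $K=H$. In the first case it has dimension three. In the second case it has dimension at least three, and the weights $w_i$ of $E'$ have both signs, since by (\ref{model}) the function $h-c$ is locally a non-vanishing multiple of $\sum w_i|v_i|^2$. Apply Theorem \ref{criterion}.

In the remaining cases we may assume $n\geq3$ and use Proposition \ref{loop}. Note that all orbits of a circle $C_c$ are contractible in $M$, since it has a fixed point.

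(3) Let $\gamma$ be the fibre over the point. A nearby level of $h$ has a component $Z$ which lies in a tubular neighborhood of $\gamma$, and so projects equivariantly to $\gamma$. Let $c\neq h(\gamma)$ be the maximum or the minimum of $h$. Then $C_c$ acts non-trivially on $\gamma$, so an orbit $\kappa\subset Z$ of $C_c$ is non-zero in $H_1(Z,\bbz)$.

(4) Let $Z$ be a component of a regular level, and let $c$ be the minimum of $h$. An orbit $\kappa\subset Z$ of $C_c$ has non-zero degree under the projection of $Z$ to a circle of latitude in $S^2$.
\end{proof}

\section{Toric Contact Structures}\label{toricsect}

To prescribe the dimension of the maximal tori, I show that enough plugs destroy every larger symmetry.

\begin{lemma}\label{noaction}
Let $Y$ be a connected orientable $3$-manifold without boundary, not necessarily compact. Then every smooth circle action on $Y\#\Sigma_0\#\Sigma_0$ is trivial.
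\end{lemma}

\begin{proof}
Suppose not. Using a proper invariant function, find a compact connected invariant domain containing the two punctured copies of $\Sigma_0$ in its interior. The fixed set has codimension two, so the action is non-trivial on each boundary component. These components are therefore spheres and tori, and can be capped off equivariantly by balls and solid tori. This gives a closed orientable $3$-manifold with a non-trivial circle action, at least two of whose prime summands are homology spheres different from $S^3$.

By Raymond's classification \cite{Ray68}, a closed orientable $3$-manifold with a non-trivial circle action is either a connected sum of lens spaces and copies of $S^1\times S^2$, or is Seifert fibred. In the latter case it is prime or $\bbr P^3\#\bbr P^3$. This is a contradiction.
\end{proof}

\begin{proposition}\label{maximal}
Let $H\subset\Con$ be a torus of dimension $r\geq1$, and let $x\in Z(H)$ have finite stabilizer $K$. Suppose that the slice is a sum of invariant lines $E_1\oplus\cdots\oplus E_m$ with $m\geq1$, and that for each $i$ the kernel $K_i$ of the action of $K$ on $E_i$ satisfies $E^{K_i}=E_i$. Then $\gn(\cald,r)=\aleph_0$, and infinitely many of these classes are not of Reeb type.
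\end{proposition}

\begin{proof}
Near the orbit of $x$, the model (\ref{model}) identifies $Z(H)$ with $\bbr\times Q\times E$. The points of $\bbr\times Q\times(E_i\setminus0)$ have stabilizer $K_i$ and lie over a single three dimensional stratum $Y_i$. For $j\geq2$, insert $j$ plugs from Proposition \ref{plug3} along each $Y_i$, away from the orbit of $x$. For $l\neq i$ we have $K_l\not\subset K_i$, so by Proposition \ref{sum}(2) the plugs along $Y_i$ do not affect $Y_l$. We get a torus $H_j\subset\Con$ with $\rho(H_j)\geq j$, which has the same local model at a point that I still call $x$, and whose strata adjacent to $x$ include the manifolds $Y_i'=Y_i\#j\Sigma_0$. It is not of Reeb type because $Z(H_j)\neq\emptyset$. By Corollary \ref{infinite} it remains to show that $H_j$ is maximal.

Suppose that a torus $T'$ properly contains $H_j$. It acts smoothly on each stratum of $H_j$, and by Lemma \ref{noaction} it acts trivially on each $Y_i'$. So it preserves every $H_j$-orbit over $Y_i'$, and by continuity the orbit of $x$. As $\dim T'>r$, some circle $C\subset T'$ fixes $x$, and hence fixes its orbit pointwise.

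A $T'$-equivariant tubular projection maps each nearby $H_j$-orbit onto the orbit of $x$ as a finite covering. So $C$ also fixes pointwise the nearby orbits over $Y_i'$. Hence $C$ acts trivially on the span of the tangent spaces at $x$ of the submanifolds $\bbr\times Q\times E_i$. This span contains the coisotropic subspace $T_xQ\oplus E$ of $\cald_x$. The fixed subspace of $C$ in $\cald_x$ is symplectic, so it is all of $\cald_x$. Then $C$ acts trivially on $T_xM$, and therefore on $M$, which is a contradiction.
\end{proof}

\begin{theorem}\label{toric}
Let $(M,\cald)$ be a closed connected contact manifold of dimension $2n+1\geq5$.
\begin{enumerate}
\item If $\Con$ contains a torus of dimension $n$, then $\gn(\cald,n-1)=\aleph_0$.
\item If $(M,\cald)$ is toric of Reeb type, then $\gn(\cald,r)=\aleph_0$ for all $1\leq r\leq n-1$.
\end{enumerate}
In each case infinitely many of the classes are not of Reeb type.
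\end{theorem}

\begin{proof}
(1) Let $H$ be the subtorus annihilated by a non-zero rational element of $\Omega(M)$. Then $Z(H)$ contains a free orbit, and Proposition \ref{maximal} applies with $m=1$.

(2) Put $m=n-r$. The $(n+1)$-torus $T$ has one dimensional orbits, over the edges of its moment cone. So by Section \ref{tori} some stabilizer has an $m$-torus $G$ as identity component. Let $N$ be the corresponding component of $M^G$. By (\ref{cone}) there is $x\in N^\circ$ such that $\mu(x)$ spans a rational line. The subtorus $T''$ annihilated by $\mu(x)$ has dimension $n$ and contains $G$. The $T''$-orbit of $x$ is isotropic of dimension $r$, so its slice $E$ has complex dimension $m$. The stabilizer of $x$ in $T''$ acts faithfully on $E$ and contains $G$. It therefore equals $G$ and acts as the diagonal torus of $E=\bbc^m$.

Write $T''=G\times(S^1)^r$. Choose distinct primes $p_1,\ldots,p_m$ with product $d$, and let $H$ be the image of the injective homomorphism
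$$(t_1,\ldots,t_r)\longmapsto\bigl((t_1^{d/p_1},\ldots,t_1^{d/p_m}),\ (t_1^d,t_2,\ldots,t_r)\bigr).$$
The orbits of $x$ under $H$ and $T''$ coincide, so the slice is again $E$. The stabilizer is $K=H\cap G=\bbz_{p_1}\times\cdots\times\bbz_{p_m}$, where the $i$th factor rotates only the $i$th coordinate. Proposition \ref{maximal} applies.
\end{proof}

\section{Examples and Remaining Cases}\label{exsect}

\begin{example}
For the standard contact structure on $S^{2n+1}$ with $n\geq2$, Lerman's classification \cite{Ler02a,Ler04} gives $\gn(\cald,n+1)=1$. By Theorem \ref{toric}, $\gn(\cald,r)=\aleph_0$ for $1\leq r\leq n-1$. Being maximal, none of these lower dimensional tori is conjugate into $U(n+1)$.
\end{example}

\begin{example}
For the contact structures $\cald_{k_1,k_2}$ on $S^2\times S^3$, lifting Hamiltonian tori gives $\lceil k_1/k_2\rceil$ classes of maximal tori \cite[Section 7.2]{Boy13}. In addition there are infinitely many classes of maximal circles. The circle bundle $M^9$ over the heptagon space in \cite{Ler02b} and \cite[Section 8.3]{Boy13} has lifted maximal tori of dimensions $3$, $4$ and $5$. It is toric of Reeb type, so it has infinitely many classes in each of the dimensions $1$, $2$ and $3$.
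\end{example}

\begin{example}
Theorem \ref{toric}(1) needs no assumption on the action. It applies to the $T^2$-invariant contact structures of Bourgeois \cite{Bou02} on the product of a $3$-manifold with $T^2$, for instance on $T^5$, and to the unit cotangent bundle of $T^{n+1}$.
\end{example}

Three questions are left open. First, I expect that any non-trivial Hamiltonian circle action suffices in Theorem \ref{bw}. In the cases not covered, $\dim\calb\geq6$, all local extrema of $h$ have dimension at least four, and all other fixed points are isolated. Second, Theorem \ref{toric} does not determine $\gn(\cald,n)$, even for the standard sphere. Third, the results above give no new information on the number of conjugacy classes of maximal tori of Reeb type.

\end{document}
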